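\documentclass[10pt,a4paper,twoside,leqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}
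\numberwithin{equation}{section}

\title[Cubic threefolds and hyperelliptic Jacobians]{Intermediate Jacobians of cubic threefolds\\ isogenous to hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a family of smooth cubic threefolds whose intermediate Jacobians are isogenous to Jacobians of hyperelliptic curves has at most six moduli. This gives a negative answer to a question of Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder. We also write down such a family with five moduli, one more than a dimension count predicts. The largest possible number of moduli is therefore five or six.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Main result}
Let $\cM$ be the ten-dimensional moduli space of smooth complex cubic threefolds. The intermediate Jacobian $JY$ of such a threefold $Y$ is a principally polarised abelian fivefold. By Clemens and Griffiths \cite{CG} it determines $Y$, and it is never the polarised Jacobian of a curve. It can, however, be \emph{isogenous} to a Jacobian.

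We say that an irreducible subvariety $Z\subset\cM$ is \emph{of hyperelliptic type} if, for very general $[Y]\in Z$, the abelian variety $JY$ is isogenous to the Jacobian of a smooth hyperelliptic curve of genus five. The isogeny may have any degree, and it need not respect the polarisations. Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder \cite[Problem 29]{Problems} ask for the largest dimension of such a subvariety, and specifically whether it is at least $7$. Our main result (Theorem \ref{thm:upper} below) is that it is not.

\begin{theorem}\label{thm1}
Every subvariety of $\cM$ of hyperelliptic type has dimension at most $6$.
\end{theorem}

\subsection*{Interpretation}
The Siegel space of genus five has dimension $15$. In it, intermediate Jacobians form a locus of dimension $10$, and hyperelliptic Jacobians a locus of dimension $9$. One thus expects the first locus to meet each Hecke translate of the second in dimension $4$. Theorem \ref{thm1} bounds the excess for all translates at once.

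The two conormal spaces consist, respectively, of the polar quadrics of $Y$ and of the quadrics through a rational normal quartic $\Gamma\subset\PP^4$. They share at most a net, which gives the bound $7$. They can share a net, so comparing tangent spaces at one point gives nothing more. To exclude dimension $7$, we describe the tangent space of the family by means of the curve linked to $\Gamma$ by the net. Comparing the two Gauss--Manin connections then yields a differential identity for the cubic along $\Gamma$. Differentiating this identity once more leaves only a few special configurations, which we rule out directly.

\subsection*{A five-dimensional family}
The expected dimension is not the answer either. In Section \ref{sec:family} we prove the following, with explicit equations (Theorem \ref{thm:family}).

\begin{theorem}\label{thm2}
There is a subvariety of $\cM$ of hyperelliptic type and of dimension $5$.
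\end{theorem}

Hence the maximum asked for in \cite[Problem 29]{Problems} is $5$ or $6$. We do not decide between these two values; Remark \ref{rem:six} indicates where our argument stops.

\subsection*{Isogenies and cycles on cubic threefolds}
Isogenies between intermediate Jacobians and Jacobians were used by Voisin \cite{VoisinCH} to produce subvarieties of $\cM$ of dimension at least $7$ parametrising cubics with universally trivial $\mathrm{CH}_0$. By Theorem \ref{thm1}, families of that size cannot come from smooth hyperelliptic curves.

Naranjo and Pirola \cite{NP} proved that for very general $Y$ the variety $JY$ is not isogenous to a Jacobian, and de Gaay Fortman and Schreieder \cite{dGFS} extended this to the powers of $JY$. Naranjo and Pirola also showed that abelian $g$-folds dominated by hyperelliptic Jacobians have at most $2g-1$ moduli, which is $9$ in our case. Infinitesimal variations of Hodge structure are applied to isogenies between two intermediate Jacobians in \cite[Theorem 4.1]{VoisinFano}. The second-order geometry of the locus of intermediate Jacobians has been studied by Colombo, Frediani, Naranjo and Pirola \cite{CFNP}.

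Our proof of Theorem \ref{thm1} uses the residue calculus of Griffiths and Carlson--Griffiths \cite{Griffiths,CarlsonGriffiths} and the theory of linkage \cite{PS}. Theorem \ref{thm2} combines Beauville's theorem on conic bundles \cite{BeauvilleENS} with the bigonal construction of Pantazis and Donagi \cite{Pantazis,Donagi}. Lines on a cubic threefold whose discriminant has several nodes also appear in \cite{LNR}.

\begin{conventions}
We work over $\C$. We write $\cP_n$ for the space of polynomials of degree at most $n$ in one variable. Whenever we speak of their roots or common factors, we regard them as binary forms of degree $n$.
\end{conventions}

\section{Isogenies and the Gauss--Manin connection}

In this section we translate the existence of a family of isogenies into conditions on a family of cubic forms.

\subsection{The rational normal quartic}
Put $V=\cP_4^\ast$. The monomials $u_i=z^i$ are coordinates on $V$, and $e_0,\dots,e_4$ is the dual basis. Let $S=\C[u_0,\dots,u_4]$ and
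\[
\gamma(x)=(1,x,x^2,x^3,x^4)\in V,\qquad T_x=\langle\gamma(x),\gamma'(x)\rangle\subset V.
\]
Let $\Gamma\subset\PP(V)$ be the rational normal quartic parametrised by $\gamma$, and let $I\subset S$ be its ideal, so that $S_n/I_n=\cP_{4n}$. We write $\partial_v$ for the derivative in the direction $v\in V$.

For $Q\in I_2$, the differential of $Q$ at $\gamma(x)$ is a linear form on $V$, that is, a quartic in $z$. It can be written as
\begin{equation}\label{eq:q}
dQ_{\gamma(x)}=(z-x)^2\,q(x,z),
\end{equation}
where $q$ is symmetric and of degree at most $2$ in each variable. The correspondence $Q\mapsto q$ is bijective:
\begin{equation}\label{eq:table}
\begin{aligned}
u_0u_2-u_1^2&\mapsto 1, & u_0u_3-u_1u_2&\mapsto x+z, & u_0u_4-u_1u_3&\mapsto x^2+xz+z^2,\\
u_1u_3-u_2^2&\mapsto xz, & u_1u_4-u_2u_3&\mapsto xz(x+z), & u_2u_4-u_3^2&\mapsto x^2z^2.
\end{aligned}
\end{equation}
On the plane $T_x$ we have
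\begin{equation}\label{eq:tangent}
Q\bigl(\alpha\gamma'(x)+\beta\gamma(x)\bigr)=-\alpha^2q(x,x).
\end{equation}
The map $Q\mapsto q(x,x)\in\cP_4$ is onto, and its kernel is spanned by $u_0u_4-4u_1u_3+3u_2^2$.

\subsection{Periods of cubics}
Let $F\in S_3$ define a smooth cubic threefold $Y$. Let $J$ be its Jacobian ideal and put $R=S/J$. Then $R_5$ is one-dimensional, the pairings $R_i\times R_{5-i}\to R_5$ are perfect, and $\dim R_2=\dim R_3=10$. We use the following facts from \cite{Griffiths,CarlsonGriffiths}, where $\Omega$ is the standard generator of $H^0(\PP^4,K_{\PP^4}(5))$.

The map $l\mapsto\omega_l=\Res(l\Omega/F^2)$ is an isomorphism $S_1\to H^{2,1}(Y)$. The map $P\mapsto\Res(P\Omega/F^3)$ induces an isomorphism $R_4\to H^3(Y,\C)/H^{2,1}(Y)$. Up to a nonzero scalar, the cup product between these two spaces is the multiplication $R_1\times R_4\to R_5$. If $\cA$ is a vector field on $V$ whose coefficients are quadratic forms, then
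\begin{equation}\label{eq:GD}
\Res\frac{(\cA F)\,\Omega}{F^3}=\frac12\,\omega_{\dv\cA}.
\end{equation}
Finally, in a family of cubics one has $\nabla_\xi\omega_l=-2\Res(l\,\partial_\xi F\,\Omega/F^3)$ for every tangent vector $\xi$ to the base.

\subsection{Periods of hyperelliptic curves}
Consider a family of smooth curves $y^2=f(z)=\prod_{j=1}^{12}(z-r_j)$. The holomorphic differentials are $\eta_l=l\,dz/y$ for $l\in\cP_4$, and
\[
\nabla_\xi\eta_l=\frac12\sum_j\frac{\xi(r_j)}{z-r_j}\,\frac{l\,dz}{y}.
\]
Taking residues at the Weierstrass points, one finds that the cup product of $\nabla_\xi\eta_l$ and $\eta_{l'}$ is a nonzero constant times $\kappa_\xi(ll')$, where
\begin{equation}\label{eq:kappa}
\kappa_\xi\colon\cP_8\to\C,\qquad \kappa_\xi(k)=\sum_j\xi(r_j)\frac{k(r_j)}{f'(r_j)}.
\end{equation}
The next lemma is the only second-order information about hyperelliptic curves that we need.

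\begin{lemma}\label{lem:hyp}
Let $\xi_\alpha$ be finitely many tangent vectors at a point of the base, and let $q_\alpha\in\cP_2$. Assume that $\sum_\alpha\kappa_{\xi_\alpha}(q_\alpha h)=0$ for all $h\in\cP_6$. Fix $x\in\C$ and put $l_\alpha=(z-x)^2q_\alpha$. Then $\sum_\alpha\nabla_{\xi_\alpha}\eta_{l_\alpha}=\eta_n$ in cohomology, for some $n\in\cP_4$ with $n(x)=0$.
\end{lemma}

\begin{proof}
Put $c_j(z)=\sum_\alpha\xi_\alpha(r_j)q_\alpha(z)$. The assumption says that $\sum_jc_j(r_j)h(r_j)/f'(r_j)=0$ for all $h\in\cP_6$. These are seven independent conditions on the twelve numbers $c_j(r_j)$. By the residue theorem, they are satisfied by the values of any quartic. Hence there is $v\in\cP_4$ with $c_j(r_j)=v(r_j)$ for all $j$. Adding the exact form $d\bigl((z-x)^2v/y\bigr)$ to $\sum\nabla_{\xi_\alpha}\eta_{l_\alpha}$ gives $n\,dz/y$, where
\[
n=\bigl((z-x)^2v\bigr)'+\frac{(z-x)^2}{2}\sum_{j=1}^{12}\frac{c_j(z)-v(z)}{z-r_j}.
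\]
This is a polynomial of degree at most $5$ vanishing at $x$, and the two terms in $z^5$ cancel.
\end{proof}

\subsection{Families of isogenies}

\begin{prop}\label{prop:setup}
Let $Z\subset\cM$ be of hyperelliptic type and of dimension $d\geq6$. Then there is a holomorphic family of smooth cubic forms $F=F_t\in S_3$, over a polydisc $\BB$ of dimension $d$, with the following properties at every $t\in\BB$.
\begin{itemize}
\item[(i)] The map $\xi\mapsto\partial_\xi F$ from the tangent space of $\BB$ to $R_3$ is injective.
\item[(ii)] One has $I_2\cdot\partial_\xi F\subset J$. Thus multiplication by $\partial_\xi F$ defines a map $\theta_\xi\colon\cP_8=S_2/I_2\to R_5$.
\item[(iii)] Suppose that tangent vectors $\xi_\alpha$ and polynomials $q_\alpha\in\cP_2$ satisfy $\sum\theta_{\xi_\alpha}(q_\alpha h)=0$ for all $h\in\cP_6$. Let $x\in\C$ and $l_\alpha=(z-x)^2q_\alpha\in S_1$. If $\cA$ is a quadratic vector field with $\sum l_\alpha\,\partial_{\xi_\alpha}F=\cA F$, then $\dv\cA$ vanishes at $\gamma(x)$.
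\end{itemize}
\end{prop}

\begin{proof}
In a product of local deformation spaces of a cubic and of a hyperelliptic curve, the locus where a given rational isomorphism $H^1\to H^3(1)$ respects the Hodge structures is analytic. Countably many such loci cover the very general points of $Z$, so one of them maps onto a subset of $Z$ with nonempty interior. Taking a local section at a general point, we obtain a polydisc $\BB$, a family of cubics $Y_t$ satisfying (i), a family of hyperelliptic curves $C_t$ as above, and an isomorphism of variations of Hodge structure $H^1(C_t,\Q)\cong H^3(Y_t,\Q)(1)$. After a linear change of coordinates and a rescaling of $F_t$, both holomorphic in $t$, this isomorphism sends $\eta_l$ to $\omega_l$ for all $l\in\cP_4=S_1$.

By (i) and duality in $R$, the map $H^{1,0}\to H^{0,1}$ induced by $\nabla_\xi$ is nonzero for $\xi\neq0$. So $\xi\mapsto\kappa_\xi$ is injective.

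We claim that the two polarisations are proportional. They differ by a flat endomorphism of Hodge structures, which is self-adjoint for the Hodge metric. If it is not a scalar, its eigenspaces split the real variation into two nonzero summands, orthogonal for the cup product of $C_t$. This gives a decomposition $\cP_4=H_1\oplus H_2$ with $\kappa_\xi(H_1H_2)=0$ for all $\xi$. Counting orders of vanishing at a point shows that the span of $H_1H_2$ has dimension at least $\dim H_1+\dim H_2-1=4$. Hence $d\leq9-4$, contrary to our assumption.

Consequently the functional $S_2\to R_5$ given by $\partial_\xi F$ agrees with $S_2\to\cP_8\xrightarrow{\kappa_\xi}\C$, up to a nonzero factor independent of $\xi$. This proves (ii). In the situation of (iii), formula \eqref{eq:GD} gives $\sum\nabla_{\xi_\alpha}\omega_{l_\alpha}=-\omega_{\dv\cA}$, and Lemma \ref{lem:hyp} applies.
\end{proof}

For a smooth cubic form $F$ we put
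\[
W=\{w\in V:\ \partial_wF\in I\}.
\]
Then $\dim W\leq3$. Indeed, if four independent partial derivatives vanished on $\Gamma$, a zero of the fifth on $\Gamma$ would be a singular point of $Y$.

\begin{cor}\label{cor:seven}
In Proposition \ref{prop:setup} one has $d\leq4+\dim W\leq7$. If $d=7$, then $\dim W=3$ for all $t$, and the classes $\partial_\xi F$ fill the annihilator of $I_2$ in $R_3$.
\end{cor}

\begin{proof}
The image of $I_2$ in $R_2$ has dimension $6-\dim W$, so its annihilator in $R_3$ has dimension $4+\dim W$.
\end{proof}

\begin{remark}
The case $\dim W=3$ occurs. Let $F^{\mathrm{sec}}$ be the equation of the secant variety of $\Gamma$, which is singular exactly along $\Gamma$. By Bertini's theorem $F^{\mathrm{sec}}+\alpha u_0^3+\beta u_4^3$ is smooth for general $\alpha,\beta$, and it has $W=\langle e_1,e_2,e_3\rangle$.
\end{remark}

\section{Nets of polar quadrics}\label{sec:nets}

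Throughout this section $F$ is a smooth cubic form with $\dim W=3$. For $w\in W$ we put $Q_w=\partial_wF\in I_2$, and we let $q_w$ be the polynomial attached to $Q_w$ by \eqref{eq:q}. We call $\cN=\{Q_w\}$ \emph{the net of $F$}. Put
\[
\phi_x\colon W\to\cP_2,\qquad \phi_x(w)=q_w(x,\cdot\,).
\]
This is a $3\times3$ matrix with entries quadratic in $x$.

The map $v\mapsto\partial_vF|_\Gamma$ identifies $V/W$ with a two-dimensional space
\[
U=\langle a,b\rangle\subset\cP_8,
\]
and we use this identification without comment. Since $Y$ is smooth, $a$ and $b$ are coprime.

\begin{lemma}\label{lem:dual}
If $c\in\cP_6$ satisfies $c\cdot\cP_j\subset U\cdot\cP_{j-2}$ for some $2\leq j\leq8$, then $c=0$.
\end{lemma}

\begin{proof}
The ring of binary forms modulo $(a,b)$ is Gorenstein, with socle in degree $14$. The class of $c$ annihilates the part of degree $8$, so it is zero. But the ideal $(a,b)$ contains no nonzero sextic.
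\end{proof}

\subsection{Linkage}
Let $\fc\subset I$ be the ideal generated by $\cN$. The partial derivatives of $F$ form a regular sequence, so $\fc$ defines a complete intersection curve of degree $8$. Put $I'=(\fc:I)$. The canonical module of $S/\fc$ is $(S/\fc)(1)$, so that of $S/I$ is $(I'/\fc)(1)$; see \cite{PS}. We fix the resulting isomorphism of graded $S/I$-modules
\begin{equation}\label{eq:link}
I'/\fc\cong\bigoplus_n\cP_{4n-6}.
\end{equation}
Thus a quadric in $I'$ has a \emph{class} in $\cP_2$, and a cubic in $I'$ has a class in $\cP_6$. Any homomorphism of graded modules $I'/\fc\to S/I$ is multiplication by a sextic, as one sees by passing to sheaves on $\Gamma$. In particular, restriction to $\Gamma$ is multiplication by some
\[
\sigma\in\cP_6.
\]
If $\phi_x$ is invertible, then $\fc$ and $I$ agree near $\gamma(x)$. So some element of $I'$ does not vanish there, and $\sigma(x)\neq0$.

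We call $x\in\C$ \emph{good} if $\phi_x$ is invertible and $V=W\oplus T_x$. The second condition fails only at the zeros of the Wronskian of the pencil $W^\perp\subset\cP_4$. Hence all but finitely many $x$ are good, provided $\det\phi$ is not identically zero.

Let $x$ be good and put $p=\gamma(x)$. By \eqref{eq:q}, the map $w\mapsto(dQ_w)_p$ is an isomorphism from $W$ onto the annihilator of $T_x$. So the symmetric form
\[
M_x(w,w')=(\partial_w\partial_{w'}F)(p)
\]
on $W$ is nondegenerate. If $(M^{ij})$ is its inverse matrix in a basis $w_1,w_2,w_3$, we put
\[
\Box_x=\frac12\sum_{i,j}M^{ij}\partial_{w_i}\partial_{w_j}.
\]
This is a differential operator on $V$ with constant coefficients, which depend rationally on $x$.

A quadric in $I'$ of class $(z-x)^2$ restricts to $\sigma\cdot(z-x)^2$ on $\Gamma$, so its differential at $p$ annihilates $T_x$. After subtracting a suitable $Q_w$ we obtain a quadric
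\[
B_x\in I'_2,\quad\text{of class }(z-x)^2\text{ and singular at }p.
\]
It satisfies $B_x(\gamma'(x))=\sigma(x)$.

\begin{lemma}\label{lem:box}
Let $x$ be good, and let $\cA$ be a polynomial vector field on $V$ with values in $W$. If $\cA F$ vanishes to order at least two at $p=\gamma(x)$, then $(\dv\cA)(p)=\Box_x(\cA F)(p)$.
\end{lemma}

\begin{proof}
Write $\cA=\sum A_kw_k$, so that $\cA F=\sum A_kQ_{w_k}$. The $Q_{w_k}$ vanish at $p$ and have independent differentials there, so $A_k(p)=0$. Therefore
\[
\Box_x(\cA F)(p)=\sum_{i,j,k}M^{ij}\,\partial_{w_i}A_k(p)\,M_x(w_j,w_k)=\sum_k\partial_{w_k}A_k(p).\qedhere
\]
\end{proof}

\subsection{Exceptional nets}

\begin{definition}\label{def:exc}
A three-dimensional subspace of $I_2$ is \emph{exceptional} if it has one of the following forms:
\begin{itemize}
\item[(a)] $\{Q:\ q\text{ vanishes on }\Delta\times\Delta\}$, for a subscheme $\Delta\subset\PP^1$ of length two;
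\item[(b)] $\{Q:\ q(x,x)\in g\cdot\cP_1\}$, for a nonzero $g\in\cP_3$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exc}
The smooth cubics whose net is exceptional lie in a closed subset of $\cM$ of dimension at most $6$.
\end{lemma}

\begin{proof}
The exceptional nets form finitely many orbits under $\mathrm{PGL}_2$, so we may fix one. We exhibit below a basis $Q_0,Q_1,Q_2$ of it with $Q_0$ nondegenerate. Regard a quadric $Q$ as the symmetric map $V\to V^\ast$, $v\mapsto\partial_vQ$. If $Q_i=\partial_{w_i}F$, then $Q_iw_j=Q_jw_i$. Hence $w_0$ determines $w_1$ and $w_2$, and $w_0$ lies in the kernel of the skew-symmetric map
\[
K=Q_1Q_0^{-1}Q_2-Q_2Q_0^{-1}Q_1.
\]
The vectors $w_i$ determine $F$ up to an element of the four-dimensional space $\mathrm{Sym}^3W^\perp$. If $K\neq0$, its kernel has dimension at most $3$. Then $F$ depends on at most $7$ parameters, one of which is scaling. So it is enough to check that $K\neq0$, which we do using \eqref{eq:table}.

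In case (a) with $\Delta=\{0,\infty\}$, take $Q_1=u_0u_3-u_1u_2$, $Q_2=u_1u_4-u_2u_3$ and $Q_0=Q_1+Q_2+u_1u_3-u_2^2$. Then $Ke_2=u_1-u_3$.

In case (a) with $\Delta=2\cdot0$, take $Q_0=u_0u_4-2u_1u_3+u_2^2$, $Q_1=u_1u_4-u_2u_3$ and $Q_2=u_2u_4-u_3^2$. Then $Ke_4=-\frac32u_3$.

In case (b) we may assume that $g(0)\neq0$. Take $Q_0=u_0u_4-4u_1u_3+3u_2^2$, and choose $Q_1,Q_2$ with $q_1(x,x)\equiv1$ and $q_2(x,x)\equiv2x$ modulo $x^2$. Modulo $e_0$ we have $Q_0^{-1}Q_1e_0\equiv e_2/6$ and $Q_0^{-1}Q_2e_0\equiv-e_1/4$. Modulo $u_3,u_4$ we have $Q_1e_1\equiv-2u_1$ and $Q_2e_1\equiv-u_2$. Therefore $(Ke_0)(e_1)=\frac12+\frac16\neq0$.
\end{proof}

\subsection{Trisecant planes}

\begin{lemma}\label{lem:trisecant}
Assume that $\det\phi$ is not identically zero, and that $W^\perp=g\cdot\cP_1$ for a cubic $g$ dividing $\sigma$. Then $\Box_xQ_w\neq0$ for some good $x$ and some $w\in W$.
\end{lemma}

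\begin{proof}
Suppose not. The ternary cubic $E=F|_W$ is nonzero, because a smooth cubic threefold contains no plane. Our supposition says that $\Box_x$ kills all partial derivatives of $E$, for general $x$. A change of coordinate on $\PP^1$ only rescales $\Box_x$, so there are three cases.

\emph{Three distinct roots.} Then $W$ is spanned by three points $p_1,p_2,p_3$ of the cone over $\Gamma$. All the $Q_w$ vanish at these points, so $E$ is singular there. In the corresponding coordinates, $E=\epsilon y_1y_2y_3$ with $\epsilon\neq0$. Hence $M_x^{-1}$ is diagonal for general $x$, and so is $M_x$. The linear form $\partial_{p_1}\partial_{p_2}F$ thus vanishes on $\Gamma$. But its value at $p_3$ is $\epsilon$.

\emph{A double and a simple root.} We may take $W=\langle e_0,e_1,e_4\rangle$. By \eqref{eq:table}, the partial derivatives of $E$ lie in $\langle u_1^2,u_0u_4,u_1u_4\rangle$. This forces $E=u_1^2(\alpha u_1+\beta u_4)$. So $u_1^2$ is a derivative of $E$, and $\Box_x(u_1^2)=0$. Writing $F_{ij}=\partial_{e_i}\partial_{e_j}F$, this means that
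\[
F_{00}F_{44}=F_{04}^2\quad\text{on }\Gamma.
\]
The linear forms $F_{00}$ and $F_{44}$ vanish on $W$, and they are nonzero because $Y$ is smooth at $e_0$ and $e_4$. The quadric $Q_{e_0}\in I_2$ has no term in $u_1^2$, hence none in $u_0u_2$. So $F_{00}$ is a multiple of $u_3$. No quadric in $I_2$ has a term in $u_3u_4$, so $F_{44}$ is a multiple of $u_2$. It follows that $z^5$ is a square, which is absurd.

\emph{A triple root.} We may take $g=z^3$ and $W=\langle e_0,e_1,e_2\rangle$. Put $c_{ijk}=\partial_{e_i}\partial_{e_j}\partial_{e_k}F$. The conditions $Q_{e_i}\in I$ read $\sum_{j+k=n}c_{ijk}=0$, for $i\leq2$ and all $n$. They give $c_{0jk}=0$ whenever $j+k\leq3$, as well as
\[
2c_{004}+2c_{013}+c_{022}=0,\qquad c_{013}+c_{112}=0,\qquad 2c_{022}+c_{112}=0.
\]
Thus $c_{013}=2c_{022}$ and $2c_{004}=-5c_{022}$. Smoothness at $e_0$ gives $c_{004}\neq0$. So the differentials of $Q_{e_0},Q_{e_1},Q_{e_2}$ at $e_0$ form a triangular system with nonzero diagonal. Hence $\phi_0$ is invertible and $\sigma(0)\neq0$, although $g$ divides $\sigma$.
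\end{proof}

\section{Proof of the main theorem}

We assume that a family as in Proposition \ref{prop:setup} exists with $d=7$, and we derive a contradiction. By Corollary \ref{cor:seven}, Section \ref{sec:nets} applies to every $F_t$, and the spaces $W$ form a holomorphic subbundle of $\BB\times V$. By Lemma \ref{lem:exc} we may shrink $\BB$ so that \emph{no $F_t$ has an exceptional net}. Unless stated otherwise, we work at an arbitrary point $t\in\BB$.

\subsection{The motion of $W$}
Let $G\in I'_3$. Then $I_2G\subset\fc\subset J$. By Corollary \ref{cor:seven}, there are a tangent vector $\xi$ and a linear vector field $L\in\mathrm{End}(V)$ with
\begin{equation}\label{eq:xiL}
\partial_\xi F=G+LF.
\end{equation}
Both are unique, because the partial derivatives of $F$ have no linear syzygies. Extend $w\in W$ to a local section of the subbundle, and consider the class of $\partial_\xi w+Lw$ in $V/W=U$. It does not depend on the extension. If $G\in\fc$, then $\xi=0$ and $L$ has values in $W$, so the class vanishes. It therefore depends only on $w$ and on the class $h\in\cP_6$ of $G$. This defines a linear map
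\[
m\colon W\otimes\cP_6\to U,\qquad m(w\otimes h)=\partial_\xi w+Lw\mod W.
\]
Differentiate the relation $\partial_wF\in I$ along $\xi$. Since $\partial_w(LF)=LQ_w+\partial_{Lw}F$, we obtain
\begin{equation}\label{eq:motion}
(\partial_wG+LQ_w)|_\Gamma+m(w\otimes h)=0\quad\text{in }\cP_8.
\end{equation}

\begin{lemma}
The determinant of $\phi$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise the curve defined by $\fc$ is non-reduced along $\Gamma$. It has degree $8$ and no embedded points, so it is a double structure on $\Gamma$. Hence $I'=I$, and $\phi_x$ has generic rank two. A nonzero column of the adjugate matrix gives $w(x)\in\ker\phi_x$, of degree at most $4$ in $x$.

Send $G\in I_n$ to the polynomial $(\partial_{w(x)}G)(\gamma(x))\in\cP_{4n}$. This map is $S$-linear. It kills $\fc$, because $\partial_{w(x)}Q_{w'}=\partial_{w'}Q_{w(x)}$ vanishes at $\gamma(x)$. So under \eqref{eq:link} it is multiplication by a sextic $c$.

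Now evaluate \eqref{eq:motion} at $x$, with $w=w(x)$. The term $LQ_w$ contributes nothing, and we find $c\cdot\cP_6\subset U\cdot\cP_4$. By Lemma \ref{lem:dual}, $c=0$. This means that $w(x)\in T_x$ for all $x$, whereas $W\cap T_x=0$ for general $x$.
\end{proof}

In particular, $\sigma\neq0$ and all but finitely many points are good.

\subsection{A differential identity along $\Gamma$}

\begin{lemma}\label{lem:second}
Let $x$ be good and let $\rho=\sum w_\alpha\otimes h_\alpha\in W\otimes\cP_6$. Assume that $k=\sum\phi_x(w_\alpha)h_\alpha$ lies in $U$, and put $w=\sum h_\alpha(x)w_\alpha$. Then the value at $x$ of the octic $m(\rho)$ is
\begin{equation}\label{eq:second}
m(\rho)(x)=-\sigma(x)\,\Box_xQ_w-k(x)\,\Box_xB_x.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\gamma(x)$, $q_\alpha=\phi_x(w_\alpha)$ and $l_\alpha=(z-x)^2q_\alpha=(dQ_{w_\alpha})_p$. Choose cubics $G_\alpha\in I'$ of class $h_\alpha$, with $\xi_\alpha$ and $L_\alpha$ as in \eqref{eq:xiL}. Choose $v\in V$ with $\partial_vF|_\Gamma=k$.

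For $h\in\cP_6$, the element $\sum\theta_{\xi_\alpha}(q_\alpha h)$ of $R_5$ is represented by a quintic in $I'$ of class $kh$. Modulo $\fc$, this quintic is the product of $\partial_vF$ and a cubic of class $h$, so it lies in $J$. Thus Proposition \ref{prop:setup}(iii) applies to the $\xi_\alpha$ and $q_\alpha$.

The quartics $\sum l_\alpha G_\alpha$ and $B_x\,\partial_vF$ lie in $I'$, and both have class $(z-x)^2k$. Their difference lies in $\fc$, so
\[
\sum l_\alpha G_\alpha-B_x\,\partial_vF=\cA_0F
\]
for a quadratic vector field $\cA_0$ with values in $W$. Therefore $\sum l_\alpha\partial_{\xi_\alpha}F=\cA F$, where $\cA=\cA_0+B_xv+\sum l_\alpha L_\alpha$. Since $B_x$ is singular at $p$ and $l_\alpha(p)=0$, the vanishing of $\dv\cA$ at $p$ reads
\[
(\dv\cA_0)(p)+\sum l_\alpha(L_\alpha p)=0.
\]
By \eqref{eq:motion},
\[
l_\alpha(L_\alpha p)=(L_\alpha Q_{w_\alpha})(p)=-(\partial_{w_\alpha}G_\alpha)(p)-m(w_\alpha\otimes h_\alpha)(x).
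\]
Hence $m(\rho)(x)=(\dv\cA_1)(p)$, where $\cA_1=\cA_0-\sum G_\alpha w_\alpha$. This vector field has values in $W$. As functions of $u\in V$, we have $l_\alpha(u)-Q_{w_\alpha}(u)=-Q_{w_\alpha}(u-p)$ and $B_x(u)=B_x(u-p)$. So
\[
(\cA_1F)(u)=-\sum G_\alpha(u)\,Q_{w_\alpha}(u-p)-\partial_vF(u)\,B_x(u-p).
\]
This vanishes to order at least two at $p$. Since $G_\alpha(p)=\sigma(x)h_\alpha(x)$ and $\partial_vF(p)=k(x)$, Lemma \ref{lem:box} gives \eqref{eq:second}.
\end{proof}

\begin{prop}\label{prop:identity}
For each good $x$ there is a number $\lambda(x)$ such that
\begin{equation}\label{eq:identity}
\Box_xQ_w=\lambda(x)\,q_w(x,x)\qquad\text{for all }w\in W.
\end{equation}
Moreover, there is a unique linear map $\mu_x\colon\cP_8\to U$ with
\begin{equation}\label{eq:mu}
m(w\otimes h)=\mu_x\bigl(\phi_x(w)h\bigr).
\end{equation}
Its restriction to $U$ is multiplication by the scalar $\zeta(x)=-\sigma(x)\lambda(x)-\Box_xB_x$.
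\end{prop}

\begin{proof}
For $w,w'\in W$ and $n\in\cP_4$, consider
\[
\rho_x=w\otimes\phi_x(w')n-w'\otimes\phi_x(w)n.
\]
Lemma \ref{lem:second} applies with $k=0$. It gives $m(\rho_x)(x)=n(x)\vartheta(x)$, where
\[
\vartheta(x)=\sigma(x)\bigl(q_w(x,x)\,\Box_xQ_{w'}-q_{w'}(x,x)\,\Box_xQ_w\bigr)
\]
is a rational function independent of $n$. The element $m(\rho_x)$ of $U$ is quadratic in $x$, so
\[
\vartheta\cdot\cP_4\subset U\cdot\cP_2\subset\cP_{10}.
\]
Taking $n=1$ and $n=z^4$ shows that $\vartheta\in\cP_6$. By Lemma \ref{lem:dual}, $\vartheta=0$. At a good point $\sigma(x)\neq0$, and the linear form $w\mapsto q_w(x,x)$ is nonzero. This proves \eqref{eq:identity}.

The octics $a,b$ have no syzygy of degree two, so it also follows that $m(\rho_x)=0$. The kernel of the multiplication $\cP_2\otimes\cP_6\to\cP_8$ is spanned by the elements $q\otimes q'n-q'\otimes qn$, as one checks on monomials. Since $\phi_x$ is invertible, this gives \eqref{eq:mu}. Lemma \ref{lem:second} now says that
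\[
\mu_x(k)(x)=\zeta(x)k(x)\qquad\text{for all }k\in U.
\]

The map $(\det\phi_x)\mu_x$ is obtained from $m$ and the adjugate of $\phi_x$, so it has degree at most $4$ in $x$. Say that it sends $a$ to $c_1a+c_2b$ and $b$ to $c_3a+c_4b$, where the $c_i$ are quartics in $x$. Eliminating $\zeta$ gives the polynomial identity
\[
(c_1a+c_2b)\,b=(c_3a+c_4b)\,a.
\]
As $a$ and $b$ are coprime octics, $c_2=c_3=0$ and $c_1=c_4$. So $\mu_x|_U$ is a scalar, necessarily $\zeta(x)$.
\end{proof}

\subsection{Vanishing of $m$}
We use Sylvester's theorem on binary forms \cite[\S1.3]{IK}. For a nonzero functional $\nu$ on $\cP_8$, let $\Ann(\nu)$ be the ideal of binary forms whose part of degree $j\leq8$ is $\{h:\nu(h\cP_{8-j})=0\}$, and which contains all forms of higher degree. The theorem says that $\Ann(\nu)$ is generated by two coprime forms, of degrees $1\leq e\leq e'$ with $e+e'=10$.

\begin{prop}\label{prop:m}
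One has $m=0$. Consequently, for every good $x$,
\begin{equation}\label{eq:zeta}
\Box_xB_x+\lambda(x)\sigma(x)=0.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $m\neq0$. Choose $k_0\in U$ having no root in common with $\det\phi$, and such that the image of $m$ is not $\C k_0$. Let $\nu_x$ be the composite of $\mu_x$ with $U\to U/\C k_0\cong\C$. Then $\nu_x\neq0$, and $\nu_x(k_0)=0$ by Proposition \ref{prop:identity}. By \eqref{eq:mu}, the space
\[
\Ann(\nu_x)_6=\{h\in\cP_6:\ m(W\otimes h)\subset\C k_0\}
\]
does not depend on the good point $x$. Fix a good point $x_1$, and let $e\leq e'$ be the degrees attached to $\nu=\nu_{x_1}$.

Assume that $e\geq4$. Then $e'\leq6$, so $\Ann(\nu)_6$ generates $\ker\nu$, and every $\nu_x$ is proportional to $\nu$. Since $\Ann(\nu)_2=0$, equation \eqref{eq:mu} shows that $\phi_x$ is proportional to $\phi_{x_1}$. That is, $q_w(x,z)=\epsilon(x)q_w(x_1,z)$ with $\epsilon$ independent of $w$. By symmetry of $q_w$, every $\phi_z$ has rank at most one, which is impossible.

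So $e\leq3$. Let $g$ be the generator of degree $e$, and choose the coordinate so that $\infty$ is not a root of $g$. Put $\Delta=\{g=0\}$ and $\cO_\Delta=\C[z]/(g)$. We have $\Ann(\nu_x)_6=g\cP_{6-e}$. Hence $\nu_x$ is a functional on $\cO_\Delta$ whose kernel contains no nonzero ideal. Any two such functionals differ by multiplication by a unit, so $\nu_x=\nu(\epsilon_x^{-1}\,\cdot\,)$ for some $\epsilon_x\in\cO_\Delta^\times$. By \eqref{eq:mu},
\[
\phi_x(w)=\epsilon_x\,\phi_{x_1}(w)\quad\text{in }\cO_\Delta.
\]
Choose $w_0,w_1\in W$ with $\phi_{x_1}(w_i)=z^i$, and put $\epsilon=q_{w_0}$. We obtain, identically in $x$,
\begin{equation}\label{eq:eps}
q_w(x,z)\equiv\epsilon(x,z)\,q_w(x_1,z)\pmod{g(z)}.
\end{equation}
This has three consequences.

First, $q_{w_1}\equiv\epsilon z$, and both $q_{w_1}$ and $\epsilon$ are symmetric. Hence $(x-z)\epsilon$ vanishes on $\Delta\times\Delta$, and so does every $(x-z)q_w$. By \eqref{eq:q}, all quadrics of the net contain the linear span of $\Delta\subset\Gamma$. They cut out a curve, so $e\leq2$.

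Second, $\phi$ has rank at most one at each root of $g$. So $k_0$ is a unit in $\cO_\Delta$. As $\nu_x(k_0)=0$, we must have $e=2$, and all the $\nu_x$ are proportional. Thus $\epsilon_x$ is a scalar: $\epsilon(x,z)\equiv\epsilon_0(x)$ modulo $g(z)$.

Third, the vanishing of $(x-z)\epsilon_0(x)$ on $\Delta\times\Delta$ now forces $g$ to divide $\epsilon_0$, because $1$ and $z$ are independent in $\cO_\Delta$. By \eqref{eq:eps}, every $q_w$ vanishes on $\Delta\times\Delta$. So the net is exceptional of type (a), a contradiction.

Therefore $m=0$. Then $\mu_x=0$ and $\zeta(x)=0$, which is \eqref{eq:zeta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Identity \eqref{eq:identity} holds at every point of $\BB$, so we may differentiate it. We do so in directions that leave the $2$-jet of $F$ at $\gamma(x)$ unchanged. For good $x$ put
\[
\beta_x(v,v')=\partial_v\partial_{v'}B_x,\qquad W_x=\{w\in W:\ q_w(x,x)=0\}.
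\]
The space $W_x$ has dimension two.

\begin{lemma}\label{lem:third}
Let $x$ be good.
\begin{itemize}
\item[(i)] If $\lambda(x)\neq0$, then $W_x$ lies in the kernel of $\beta_x$.
\item[(ii)] If $\lambda$ vanishes at all good points for all $t\in\BB$, then $\beta_x(W,W)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $p=\gamma(x)$ and $p'=\gamma'(x)$. Let $n$ be a linear form vanishing at $p$. The cubic $G=nB_x$ lies in $I'$ and vanishes to order three at $p$. Take $\xi$ and $L$ as in \eqref{eq:xiL}, and an arc $t(s)$ through $t$ with tangent vector $\xi$. Consider
\[
F^s=F_{t(s)}\circ e^{-sL},\qquad W^s=e^{sL}W_{t(s)},\qquad\Gamma^s=e^{sL}\Gamma.
\]
Then $F^s=F+sG+O(s^2)$. Since $m=0$, we can choose linear isomorphisms $W\to W^s$ of the form $w^s=w+O(s^2)$. The quadrics
\[
Q_w^s=\partial_{w^s}F^s=Q_w+s\,\partial_wG+O(s^2)
\]
cut out the cone over $\Gamma^s$ transversally near $p$. Their $2$-jets at $p$ vary, but their $1$-jets at $p$ are constant modulo $s^2$. So there is a point $p^s=p+O(s^2)$ of that cone, with a tangent vector $p'^s=p'+O(s^2)$. The operator $\Box^s$ attached to $(F^s,W^s,p^s)$ depends only on $W^s$ and on these $1$-jets, so $\Box^s=\Box_x+O(s^2)$.

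By \eqref{eq:identity} for $F_{t(s)}$, together with \eqref{eq:tangent}, there is a holomorphic function $\lambda^s$ with $\lambda^0=\lambda(x)$ and
\[
\Box^sQ_w^s+\lambda^s\,Q_w^s(p'^s)=0\qquad\text{for all }w\in W.
\]
Let $\dot\lambda$ be its derivative at $s=0$. Differentiating, we find
\[
\Box_x(\partial_wG)+\lambda(x)\,(\partial_wG)(p')=\dot\lambda\,q_w(x,x).
\]
Now $\partial_wG=n(w)B_x+n\,\partial_wB_x$. Define $n^\sharp\in W$ by $M_x(n^\sharp,\cdot\,)=n|_W$. The left hand side equals
\[
n(w)\bigl(\Box_xB_x+\lambda(x)\sigma(x)\bigr)+\beta_x(n^\sharp,w)+\lambda(x)\,n(p')\,\beta_x(p',w).
\]
The first term vanishes by \eqref{eq:zeta}. We are left with
\[
\beta_x\bigl(n^\sharp+\lambda(x)\,n(p')\,p',\,w\bigr)=\dot\lambda\,q_w(x,x).
\]

Since $V=W\oplus\langle p,p'\rangle$, the pair $(n^\sharp,n(p'))$ takes every value in $W\oplus\C$. Moreover $p$ lies in the kernel of $\beta_x$. This proves (i). In case (ii) we have $\lambda(x)=\dot\lambda=0$, and the claim follows as well.
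\end{proof}

\begin{teo}\label{thm:upper}
If $Z\subset\cM$ is of hyperelliptic type, then $\dim Z\leq6$.
\end{teo}

\begin{proof}
By Corollary \ref{cor:seven} we only need to exclude $d=7$, so we are in the situation of this section. There are two cases.

\emph{Case 1: for some $t$, the rational function $\lambda$ is nonzero.} Let $x$ be general. By Lemma \ref{lem:third}(i), the quadric $B_x$ is singular along the three-dimensional space $\langle\gamma(x),W_x\rangle$. So $B_x=n_1n_2$, where both linear forms vanish on that space. Restricting to $\Gamma$ gives $n_1n_2=\sigma\cdot(z-x)^2$. Hence $n_1=\sigma_1\cdot(z-x)$ for a cubic factor $\sigma_1$ of $\sigma$. By \eqref{eq:zeta} we have $\Box_xB_x\neq0$, so $n_1|_W\neq0$. Thus $n_1|_W$ is proportional to the form $w\mapsto q_w(x,x)$.

Up to scalars, $\sigma$ has finitely many cubic factors, so one of them occurs for infinitely many $x$. For this $\sigma_1$, let $\alpha_w(x)$ be the value of the linear form $\sigma_1\cdot(z-x)$ on $w$. Then $\alpha_w\in\cP_1$, and
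\[
q_w(x,x)=g(x)\,\alpha_w(x)
\]
for a rational function $g$ independent of $w$. The map $Q\mapsto q(x,x)$ has a one-dimensional kernel, so the quartics $q_w(x,x)$ span at least a pencil. It follows that the $\alpha_w$ span $\cP_1$ and that $g\in\cP_3$. The net is therefore exceptional of type (b), a contradiction.

\emph{Case 2: $\lambda=0$ for all $t$.} By Lemma \ref{lem:third}(ii), the quadric $B_x$ contains the hyperplane $\langle\gamma(x),W\rangle$. So the member of the pencil $W^\perp\subset\cP_4$ that vanishes at $x$ divides $\sigma\cdot(z-x)^2$. For general $x$, the moving part of this member is reduced and has no root in common with $\sigma$. It must therefore be $z-x$. Thus $W^\perp=g\cdot\cP_1$ for a cubic $g$ dividing $\sigma$. But \eqref{eq:identity} now says that $\Box_xQ_w=0$ for all $w$ and all good $x$. This contradicts Lemma \ref{lem:trisecant}.
\end{proof}

\begin{remark}\label{rem:six}
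For a family of dimension $6$, Corollary \ref{cor:seven} only gives $\dim W\geq2$. When $\dim W=2$, the common quadrics cut out a surface and $U$ is a net of octics. Neither \eqref{eq:link} nor Lemma \ref{lem:dual} is then available. We do not know whether such a family exists.
\end{remark}

\section{A five-dimensional family}\label{sec:family}

We now prove Theorem \ref{thm2}. The notation of this section is independent of the previous ones. We use coordinates $x_0,x_1,x_2,y_1,y_2$ on $\PP^4$, and we put $A=x_0x_2-x_1^2$. For a linear form $l$ in the $x_i$, we write $l(s)=l(1,s,s^2)$.

Choose linear forms $l_0,l_1$ and numbers $s_1,\dots,s_4,t_0,\dots,t_4$ such that
\begin{equation}\label{eq:chain}
t^2-l_1(s_i)\,t-l_0(s_i)=(t-t_{i-1})(t-t_i),\qquad i=1,\dots,4.
\end{equation}
More precisely, put $\ell_t=l_0+tl_1-t^2x_0$, and start from a general point of the irreducible seven-dimensional variety $\{(l_0,l_1,s_1,t_0):\ell_{t_0}(s_1)=0\}$. Define $t_i=l_1(s_i)-t_{i-1}$, and let $s_{i+1}$ be the second root of the quadratic polynomial $\ell_{t_i}(s)$.

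We record three open conditions, each of which holds for a general choice.
\begin{itemize}
\item The forms $x_0,l_0,l_1$ are independent, the $s_i$ are distinct, and the $t_j$ are distinct.
\item The discriminant $\delta_\infty(t)$ of $\ell_t(s)$ with respect to $s$ does not vanish at any $t_j$.
\item The polynomial $\delta_\infty$ is a cubic with simple roots.
\end{itemize}
The first two hold for $\ell_t(s)=-(t-s)(t-s+1)$ with $s_i=i$ and $t_j=j$. The third holds for $\ell_t(s)=2s+ts^2-t^2$.

Finally, let $B$ be a general quadratic form in the $x_i$ vanishing at the four points $N_i=(1,s_i,s_i^2)$.

\begin{teo}\label{thm:family}
The cubic threefold
\[
Y\colon\quad x_0y_1^2+2x_1y_1y_2+x_2y_2^2+(2y_2+l_1)B+l_0A=0
\]
is smooth, and $JY$ is isogenous to the Jacobian of a smooth hyperelliptic curve of genus five. These threefolds sweep out a subvariety of $\cM$ of dimension $5$.
\end{teo}

\begin{proof}
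\emph{Step 1: the discriminant.} Projection from the line $x_0=x_1=x_2=0$ makes the blow-up of $Y$ along this line a conic bundle over $\PP^2$. Its discriminant is the quintic
\[
\Delta\colon\quad l_0A^2+l_1AB-x_0B^2=0.
\]
The forms $A$ and $B$ are local coordinates at $N_i$. By \eqref{eq:chain}, $\Delta$ has an ordinary node there, with tangents $B=t_{i-1}A$ and $B=t_iA$. Resolving these four nodes gives the curve
\[
D=\{B=tA,\ \ell_t=0\}\subset\PP^2\times\PP^1.
\]
Its fibre over $t\in\PP^1$ is cut on the line $\ell_t=0$ by a binary quadratic form. The discriminant of this form is, up to a constant, the binary sextic
\[
\delta(t)=\adj(B-tA)(\ell_t,\ell_t).
\]

Fix a conic $B_0$ through the $N_i$ other than $A$, and write $B=\kappa B_0+\kappa'A$. Up to a constant, $\delta$ is the restriction of
\[
\Theta(\tau,t)=\adj(B_0-\tau A)(\ell_t,\ell_t)
\]
to the general line $t=\kappa\tau+\kappa'$. The polynomial $\Theta$ is quadratic in $\tau$, with leading coefficient proportional to $\delta_\infty$, and it has total degree $5$. Its discriminant in $\tau$ is proportional to the resultant of $A$ and $B_0$ on the line $\ell_t=0$. This is nonzero unless that line contains some $N_i$. So a repeated factor of $\Theta$ would be a polynomial in $t$ whose square divides $\delta_\infty$, and there is none.

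Hence the sextic $\delta$ has six distinct roots, one of which is $\infty$. None of them is a $t_j$, because $\delta_\infty(t_j)\neq0$ and the line is general. Thus $D$ is a smooth curve of genus two, and $\Delta$ is irreducible with exactly four nodes.

\emph{Step 2: smoothness.} The cubic $Y$ is smooth along the line $x_0=x_1=x_2=0$. A conic bundle is smooth over the points where its discriminant is smooth or does not vanish. Over $N_i$ the conic has rank one, so locally it has an equation $v_0^2+\alpha v_1^2+2\beta v_1v_2+\gamma v_2^2$ with $\alpha,\beta,\gamma$ vanishing at $N_i$. If the total space were singular, say at $v_0=v_2=0$, then $\alpha$ would vanish to order two. The discriminant $\alpha\gamma-\beta^2$ could then not have an ordinary node. So $Y$ is smooth.

\emph{Step 3: the isogeny.} The two components of a general singular fibre are distinguished by the roots of $x_0y_1^2+2x_1y_1y_2+x_2y_2^2$. They therefore define the double cover $\widetilde D\to D$ given by the square root of $\varphi=A/x_0^2$. The form $A$ vanishes simply at the eight points of $D$ above the nodes, and doubly at the point above $t=\infty$. So the branch locus consists of those eight points. They are both points of $D$ above each of $t_1,t_2,t_3$, and one point above each of $t_0,t_4$.

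By \cite[Th\'eor\`eme 2.1]{BeauvilleENS}, the intermediate Jacobian of a conic bundle over $\PP^2$ with smooth total space is the Prym variety of its discriminant cover. This is isogenous to the Prym variety of the cover of the normalisation \cite[\S3]{BeauvillePrym}. Hence $H^3(Y,\Q)(1)$ is isomorphic to the anti-invariant part $H^1(\widetilde D,\Q)^-$.

We now apply the bigonal construction \cite{Pantazis,Donagi}. Let $\bar\varphi$ be the conjugate of $\varphi$ over $\C(t)$, and let $X\to\PP^1$ be the Galois closure of $\widetilde D\to\PP^1$. Its group acts on $(\sqrt\varphi,\sqrt{\bar\varphi})$ by signed permutations. Let $r_1$ change the sign of the second entry, and let $r_2$ exchange the two entries. Up to conjugacy, the nontrivial inertia groups are generated by
\[
r_1\ \text{ at }t_0,t_4;\qquad -1\ \text{ at }t_1,t_2,t_3;\qquad r_2\ \text{ at the six roots of }\delta.
\]
So the Galois group is the whole dihedral group of order eight. The curve $P=X/\langle r_2,-1\rangle$ is a double cover of $\PP^1$ branched only at $t_0$ and $t_4$, hence it is rational. Put $C=X/\langle r_2\rangle$, a double cover of $P$.

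The part of $H^1(X,\Q)$ on which $-1$ acts by $-1$ is $H\otimes\Q^2$, where $\Q^2$ is the standard representation and $H$ is a rational Hodge structure. Each of $r_1$ and $r_2$ fixes a line in $\Q^2$. Since $P$ is rational, taking invariants gives
\[
H^1(\widetilde D,\Q)^-\cong H\cong H^1(C,\Q).
\]
So $C$ is a hyperelliptic curve of genus five, and $JC$ is isogenous to $JY$.

\emph{Step 4: the number of moduli.} Consider the configuration formed by $t_0,\dots,t_4$ and the five finite roots of $\delta$, up to affine transformations of $t$. It determines $C$ up to finitely many choices. Conversely, $C\to P$ is branched at both points above $t_1,t_2,t_3$, and at one point above each root of $\delta$. An involution of $P$ is determined by two pairs of points that it exchanges. So $C$ also determines the configuration up to finitely many choices.

We claim that the configurations have five moduli. By \eqref{eq:chain}, the parabola $s\mapsto(l_1(s),l_0(s))$ passes through the four points $(t_{i-1}+t_i,\,-t_{i-1}t_i)$ of $\C^2$. At most two conics through these points are tangent to the line at infinity. The parametrisation of each is unique up to an affine change of $s$, which does not affect the configurations obtained. Hence the map from our seven-dimensional variety to $(t_0,\dots,t_4)\in\C^5$ has two-dimensional general fibres, and it is dominant.

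For fixed $\Theta$, the roots of $\delta$ determine the line $t=\kappa\tau+\kappa'$ up to finitely many choices. Indeed, at least two of the five finite roots are not roots of $\delta_\infty$, and the curve $\Theta=0$ has at most two points above each of them. The configurations thus depend on exactly $5+2$ parameters. Their family is stable under $t\mapsto\alpha t+\beta$, as one sees on replacing $B$ by $\alpha B+\beta A$ and $\ell_t$ by $\alpha^2\ell_{(t-\beta)/\alpha}$. This leaves $7-2=5$ moduli, as claimed.

An isogeny class contains only countably many principally polarised abelian varieties. By the Torelli theorems for curves and for cubic threefolds, each of $C$ and $Y$ therefore determines the other up to countably many choices. So the threefolds $Y$ have five moduli as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeauvillePrym} A.~Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977), 149--196.

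\bibitem{BeauvilleENS} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 309--391.

\bibitem{CarlsonGriffiths} J.~Carlson and P.~Griffiths, \emph{Infinitesimal variations of Hodge structure and the global Torelli problem}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 51--76.

\bibitem{CG} C.~H.~Clemens and P.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem{CFNP} E.~Colombo, P.~Frediani, J.~C.~Naranjo and G.~P.~Pirola, \emph{The second fundamental form of the moduli space of cubic threefolds in $\mathcal A_5$}, arXiv:2207.13432.

\bibitem{Donagi} R.~Donagi, \emph{The fibers of the Prym map}, Contemp. Math. \textbf{136} (1992), 55--125.

\bibitem{Problems} P.~Engel, J.~Hotchkiss, K.~Kemboi, L.~Marquand, A.~Perry and S.~Schreieder, \emph{Open problems in algebraic geometry arising from AI-assisted exploration}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

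\bibitem{dGFS} O.~de Gaay Fortman and S.~Schreieder, \emph{Abelian varieties with no power isogenous to a Jacobian}, Compos. Math. (2025).

\bibitem{Griffiths} P.~Griffiths, \emph{On the periods of certain rational integrals. I, II}, Ann. of Math. (2) \textbf{90} (1969), 460--495, 496--541.

\bibitem{IK} A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{LNR} M.~Lahoz, J.~C.~Naranjo and A.~Rojas, \emph{Geometry of Prym semicanonical pencils and an application to cubic threefolds}, arXiv:2106.08683.

\bibitem{NP} J.~C.~Naranjo and G.~P.~Pirola, \emph{Hyperelliptic Jacobians and isogenies}, Adv. Math. \textbf{335} (2018), 896--909.

\bibitem{Pantazis} S.~Pantazis, \emph{Prym varieties and the geodesic flow on $SO(n)$}, Math. Ann. \textbf{273} (1986), 297--315.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

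\bibitem{VoisinCH} C.~Voisin, \emph{On the universal $\mathrm{CH}_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. \textbf{19} (2017), 1619--1653.

\bibitem{VoisinFano} C.~Voisin, \emph{On the stable birational type of Fano threefolds}, arXiv:2611.14417.

\end{thebibliography}
\end{document}
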